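\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{df}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\mc}{\mathcal{M}}
\newcommand{\ma}{\mathcal{M}_a}
\newcommand{\maone}{\mathcal{M}_a^{<1}}
\newcommand{\Pg}{\mathcal{P}_{\psi,g}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\xt}{\tilde{x}}
\newcommand{\distrib}{\overset{\mathcal{D}}{=}}

\title[The Parisi Functional on Ruelle's Cascades]{An Elementary Approach to the Parisi Functional on Ruelle's Probability Cascades}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of two results presented by Arguin: the Parisi functional is a functional on Ruelle's Probability Cascades (RPC), and it is monotone and $L^1$-Lipschitz in the order parameter (Guerra's theorem). The first follows from the Laplace transform of the total mass of the cascade. The second follows from bounding a variance by a second moment over a short time step. The optimal constant is obtained for every Lipschitz boundary condition, without gaussian integration by parts, overlap distributions or stochastic calculus. The formula for the total mass also yields the quasi-stationarity of the cascade.
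\end{abstract}
\maketitle

\section{Introduction}
In the Sherrington-Kirkpatrick (SK) model, a configuration $\sigma\in\{\pm1\}^N$ has the weight
$$\exp\Big(\frac{\beta}{\sqrt N}\sum_{i<j}J_{ij}\sigma_i\sigma_j+h\sum_i\sigma_i\Big),$$
with iid standard gaussians $J_{ij}$. Talagrand \cite{T1} proved that the limiting quenched pressure is
\begin{equation}\label{parisi}
P_{SK}(\beta,h)=\inf_x\Big\{\log2+f_x(0,0)-\frac{\beta^2}{2}\int_0^1qx(q)\,dq\Big\}.
\end{equation}
Here $x$ runs over the distribution functions of finitely supported probability measures on $[0,1]$, and $f_x$ solves
\begin{equation}\label{pde}
\partial_qf+\frac{g'(q)}{2}\Big[\partial_y^2f+x(q)(\partial_yf)^2\Big]=0,\qquad f(1,y)=\psi(y),
\end{equation}
with $g(q)=q$ and $\psi(y)=\log\cosh(\beta y+h)$. For general $\psi$ and $g$, the map $x\mapsto f_x(0,0)$ is called the {\it Parisi functional}.

The variational principle of Aizenman, Sims and Starr ($AS^2$) \cite{ASS,ASS2} describes the same pressure through random weights $\xi_\alpha$ carrying a gaussian field $\kappa_\alpha$. When the weights form a {\it Ruelle Probability Cascade} (RPC) with parameter $x$, it involves the functionals
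\begin{equation}\label{functional}
\Pg(x):=\E\left[\log\frac{\sum_\alpha\xi_\alpha e^{\psi(\kappa_\alpha(1))}}{\sum_\alpha\xi_\alpha}\right].
\end{equation}
The main results of Arguin \cite[Theorems 6 and 12]{A} state that, for $\psi\in C^2(\R)$ with $|\psi'|\le C$ and $\psi''$ bounded,
$$\Pg(x)=f_x(0,0),\qquad|\Pg(x)-\Pg(\xt)|\le\frac{C^2}{2}\int_0^1|x-\xt|\,dg,$$
and that $\Pg$ extends to a continuous increasing functional on all distribution functions. Our purpose is to give a simpler proof of these statements. It requires only that $\psi$ be $C$-Lipschitz.

Continuity and monotonicity were stated by Guerra \cite{G}, and a proof is in \cite{T2}. The proofs known to us are of two kinds. The first kind moves the atoms of $x$ and computes the derivative by gaussian integration by parts; see \cite{A}, \cite[Section 2]{M}, \cite{C}, and the derivative formula in \cite[Lemma 1]{P1}. The size and the sign of the derivative are then read from the law of two replicas under a tilted measure, which \cite{A} obtains from the Bolthausen-Sznitman theory \cite{BS}. The second kind uses parabolic equations or stochastic calculus, as in the control representation of Auffinger and Chen \cite{AC}. The shortest we know is that of Jagannath and Tobasco \cite[Section 2.4]{JT}, who subtract two solutions of \eqref{pde} and apply It\^o's formula along an auxiliary diffusion. It rests on bounds for two derivatives of the solutions and on solving a stochastic differential equation.

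Our proof of the estimate differentiates neither $\psi$ nor $f_x$. On an interval where $x=m$, the equation is solved by an expression $\frac1m\log\E e^{mF}$. Its dependence on $m$ is governed by a variance, which lies between zero and a second moment. The first bound gives monotonicity. The second gives continuity: it is poor on a long interval, but loses nothing in the limit of short ones, and we are free to subdivide. The variance device is familiar from Hoeffding's lemma \cite{H}, and the exchange of operators one short step at a time from Lindeberg's method \cite{Tr}. We have not found this proof of Guerra's theorem in the literature.

The identity $\Pg(x)=f_x(0,0)$ is usually proved by induction on the depth of the cascade, using the invariance of marked Poisson processes and separate integrability estimates; see \cite{PT1,ASS2,PT2} and \cite[Theorem 2.9]{P2}. We keep this induction and only trim it. It is run on one real variable, the total mass, and an identity of Shanbhag and Sreehari \cite{SS} supplies all the integrability. No points need to be reordered.

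Section \ref{s:rpc} introduces the cascade and computes its total mass. Section \ref{s:main} proves the main results, Theorems \ref{identity} and \ref{guerra}. The last two sections are not needed for them. They apply the same computation to quasi-stationarity and to the $AS^2$ principle. We do not revisit the differentiation formulas of \cite{A} or its derivation of the Almeida-Thouless line.

\section{Ruelle's Probability Cascades}\label{s:rpc}
Throughout, $g\in C^1([0,1])$ is strictly increasing with $g(0)=0$, and $z$ is a standard gaussian. For $m>0$ and a random variable $W$ with values in $[0,\infty]$, we write $\|W\|_m=(\E W^m)^{1/m}$.

\subsection{Probability Measures on $[0,1]$}
We use the notation of \cite{A}. The space $\mc$ consists of the probability measures on $[0,1]$, each represented by its right-continuous distribution function. The finitely supported ones form $\ma$. Those in $\ma$ with an atom at $1$ and $k\ge1$ other atoms form $\maone$. Thus $x\in\maone$ is described by
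$$0=q_0\le q_1<\dots<q_{k+1}=1,\qquad 0=x_0<x_1<\dots<x_k<1,$$
with $x=x_l$ on $[q_l,q_{l+1})$. The distance $\int_0^1|x-\xt|\,dg$ induces the weak topology on $\mc$, and $\maone$ is dense (see Appendix \ref{app}).

\subsection{The REM}
\begin{df}[REM]
For $0<m<1$, a REM($m$) is the decreasing sequence $(\zeta_i)$ of the points of a Poisson process on $(0,\infty)$ with intensity $ms^{-m-1}ds$. Its total mass is $S_m=\sum_i\zeta_i$.
\end{df}
We need one fact about Poisson processes, Campbell's formula \cite[Chapter 3]{K}: if the intensity is $\nu$ and $0\le u\le1$ is measurable, then $\E\prod_iu(\zeta_i)=\exp(-\int(1-u)\,d\nu)$. The following consequences are classical.

\begin{lem}[Total Mass of the REM]\label{rem}
Let $(\zeta_i)$ be a REM($m$).
\begin{enumerate}
\item If the $W_i$ are iid copies of $W\in[0,\infty]$, independent of $(\zeta_i)$, then $\sum_i\zeta_iW_i\distrib\|W\|_m\,S_m$.
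\item $\log S_m$ is integrable, and $\|S_m\|_n<\infty$ for $0<n<m$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\lambda>0$ and $b=\int_0^\infty(1-e^{-s})ms^{-m-1}ds\in(0,\infty)$. Campbell's formula with $u(s)=\E e^{-\lambda sW}$, followed by a rescaling of $s$, gives
$$\E e^{-\lambda\sum_i\zeta_iW_i}=\exp\Big(-\E\int_0^\infty(1-e^{-\lambda sW})\,ms^{-m-1}ds\Big)=e^{-b\lambda^m\E W^m}.$$
The right side does not change if $W$ is replaced by the constant $\|W\|_m$. This proves (1).

In particular $\E e^{-\lambda S_m}=e^{-b\lambda^m}$, so $0<S_m<\infty$ a.s. If $Y$ is a standard exponential variable independent of $S_m$, this formula reads $\prob(Y/S_m>\lambda)=e^{-b\lambda^m}$. Hence $Y':=b(Y/S_m)^m$ is also standard exponential, as observed in \cite{SS}. Since $\log Y$ and $\log Y'$ are integrable, so is $\log S_m$. Finally, $\E S_m^n\;\E Y^{-n}=\E(b/Y')^{n/m}$ is finite when $n<m$.
\end{proof}

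\subsection{The GREM}
Fix $x\in\maone$ and consider the tree $\N^0\cup\N^1\cup\dots\cup\N^k$. The ancestor at depth $l$ of a leaf $\alpha\in\N^k$ is $\alpha(l)=(\alpha_1,\dots,\alpha_l)$, and $\alpha(0)$ is the root.

\begin{df}[GREM \cite{R}]
For $1\le l\le k$, give each vertex $v$ of depth $l-1$ an independent REM($x_l$), denoted by $\zeta^v$. The GREM($x$), or RPC with parameter $x$, is the pair $(\xi,Q)$ of weights and overlaps
$$\xi_\alpha=\prod_{l=1}^k\zeta^{\alpha(l-1)}_{\alpha_l},\qquad q_{\alpha,\alpha'}=\max\{q_{l+1}:\alpha(l)=\alpha'(l)\}.$$
\end{df}

Let each vertex $v$ also carry a random mark $\omega_v$ whose law depends only on the depth of $v$. The marks are independent of each other and of the REM's. Given a measurable function $W(\omega_0,\dots,\omega_k)\ge0$ of the marks along a branch, set
$$W_k=W,\qquad W_{l-1}(\omega_0,\dots,\omega_{l-1})=\big(\E_{\omega_l}W_l(\omega_0,\dots,\omega_l)^{x_l}\big)^{1/x_l},$$
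where $\E_{\omega_l}$ integrates the mark at depth $l$.

\begin{prop}[Total Mass of the GREM]\label{mass}
The constant $c=\prod_{l=1}^{k-1}\|S_{x_{l+1}}\|_{x_l}$ lies in $(0,\infty)$, and for each fixed value $\omega_0$ of the mark at the root,
$$\sum_\alpha\xi_\alpha W(\omega_0,\omega_{\alpha(1)},\dots,\omega_{\alpha(k)})\distrib c\,W_0(\omega_0)\,S_{x_1}.$$
\end{prop}
\begin{proof}
The claim on $c$ follows from Lemma \ref{rem}(2), as $x_l<x_{l+1}$. The case $k=1$ is Lemma \ref{rem}(1). For $k>1$, write the sum as $\sum_i\zeta_iZ_i$, where $\zeta$ is the REM at the root and $Z_i$ is the corresponding sum over the subtree rooted at its $i$-th child. The $Z_i$ are iid and independent of $\zeta$. By induction, given the mark $\omega$ of that child, $Z_i\distrib c'\,W_1(\omega_0,\omega)S_{x_2}$ with $c'=c/\|S_{x_2}\|_{x_1}$. Therefore $\|Z_i\|_{x_1}=c\,W_0(\omega_0)$, and Lemma \ref{rem}(1) completes the induction.
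\end{proof}

\subsection{The Gaussian Field of the GREM}
Take independent standard brownian motions $B_v$ as marks, and put
$$\kappa_\alpha(r)=\sum_{l=0}^kB_{\alpha(l)}(t_l(r)),\qquad t_l(r)=g(r\wedge q_{l+1})-g(r\wedge q_l).$$
Then $\E[\kappa_\alpha(r)\kappa_{\alpha'}(r')]=g(r\wedge r'\wedge q_{\alpha,\alpha'})$. This is the {\it gaussian field with covariance function $g$} of \cite{A}, and \eqref{functional} defines $\Pg$ on $\maone$. The value $\kappa_\alpha(q_1)$ depends only on the mark at the root; we call it $\kappa(q_1)$.

\section{The Parisi Functional on RPC's}\label{s:main}
In this section $\psi:\R\to\R$ is any $C$-Lipschitz function. We first solve \eqref{pde} and identify the solution with $\Pg$. We then compare two solutions.

\subsection{The Parisi Functional}
For $\varphi$ Lipschitz, $t\ge0$ and $0<m\le1$, let
$$T^m_t\varphi(y)=\frac1m\log\E e^{m\varphi(y+\sqrt t\,z)},\qquad T^0_t\varphi(y)=\E\varphi(y+\sqrt t\,z).$$
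It is immediate that, for $0\le m\le1$ and any constant $a$,
\begin{equation}\label{basic}
T^m_sT^m_t=T^m_{s+t},\qquad\varphi\le\tilde\varphi+a\ \Longrightarrow\ T^m_t\varphi\le T^m_t\tilde\varphi+a.
\end{equation}
Taking for $\tilde\varphi$ a translate of $\varphi$ shows that $T^m_t$ preserves the class of $C$-Lipschitz functions.

For $x\in\ma$ and $q<r$, choose $q=r_0<\dots<r_N=r$ so that $x$ is constant on each $[r_j,r_{j+1})$, and define
$$\T^x_{q,r}=T^{x(r_0)}_{\Delta_0}\cdots T^{x(r_{N-1})}_{\Delta_{N-1}},\qquad\Delta_j=g(r_{j+1})-g(r_j).$$
By \eqref{basic}, the choice of partition does not matter. We let $\T^x_{q,q}$ be the identity.

The solution of \eqref{pde} is given by the usual Cole-Hopf formula
\begin{equation}\label{solution}
f_x(q,\cdot)=\T^x_{q,1}\psi.
\end{equation}
Here a solution is a continuous function on $[0,1]\times\R$, of order $1+|y|$ uniformly in $q$, which is $C^{1,2}$ and satisfies the equation for $0<q<1$ away from the atoms of $x$. To see \eqref{solution}, consider an interval ending at $r$ on which $x=m$. The equation is equivalent to $\partial_qw=-\frac12g'\partial^2_yw$ for $w=e^{mf}$, or for $w=f$ if $m=0$. This is the heat equation in the time $g(r)-g(q)$; zeros of $g'$ do no harm, as one sees by integrating in $q$. For continuous data of at most exponential growth, the heat equation has exactly one solution of such growth, the gaussian average of the data \cite[Chapter 7]{J}.

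\begin{thm}[RPC Representation]\label{identity}
For every $x\in\maone$, the logarithm in \eqref{functional} is integrable and $\Pg(x)=f_x(0,0)$.
\end{thm}
\begin{proof}
Let $\varphi$ be Lipschitz and $r\in[q_1,1]$, and view $W=e^{\varphi(\kappa_\alpha(r))}$ as a function of the marks along $\alpha$. The passage from $W_l$ to $W_{l-1}$ applies $T^{x_l}_{t_l(r)}$ to the function in the exponent. Hence
\begin{equation}\label{W0}
W_0=\exp\big[(\T^x_{q_1,r}\varphi)(\kappa(q_1))\big].
\end{equation}
Take $r=1$, and $\varphi=\psi$ or $\varphi=0$. Given the mark at the root, Proposition \ref{mass} yields
$$\sum_\alpha\xi_\alpha e^{\psi(\kappa_\alpha(1))}\distrib e^{f_x(q_1,\kappa(q_1))}\,cS_{x_1},\qquad\sum_\alpha\xi_\alpha\distrib cS_{x_1}.$$
Both sums have integrable logarithms, by Lemma \ref{rem}(2) and because $f_x(q_1,\cdot)$ is Lipschitz. Subtracting the expectations gives $\Pg(x)=\E f_x(q_1,\kappa(q_1))$. This equals $f_x(0,0)$, since $x=0$ on $[0,q_1)$.
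\end{proof}

\subsection{Continuity and Monotonicity}
Define
$$\rho(t)=\frac{\E\big[z^2e^{C\sqrt t|z|}\big]}{\E\big[e^{-C\sqrt t|z|}\big]}.$$
This function is nondecreasing, and $\rho(t)\to1$ as $t\to0$ by dominated convergence. We write $a_+=\max\{a,0\}$.

\begin{lem}[One Step]\label{step}
If $\varphi$ is $C$-Lipschitz, $t\ge0$ and $m,n\in[0,1]$, then
$$T^m_t\varphi\le T^n_t\varphi+\frac{C^2}{2}\rho(t)\,(m-n)_+\,t.$$
\end{lem}
\begin{proof}
Fix $y$. Let $F=\varphi(y+\sqrt t\,z)-\varphi(y)$, so that $|F|\le C\sqrt t|z|$, and let $\Lambda(a)=\log\E e^{aF}$. Then $\Lambda''(a)$ is the variance of $F$ under the density $e^{aF}/\E e^{aF}$. For $0\le a\le1$ we therefore have
$$0\le\Lambda''(a)\le\frac{\E[F^2e^{aF}]}{\E e^{aF}}\le C^2t\rho(t).$$
Since $\Lambda(0)=0$, we have $T^m_t\varphi(y)=\varphi(y)+\int_0^1\Lambda'(sm)\,ds$, also when $m=0$. It remains to integrate $\Lambda'(sm)-\Lambda'(sn)\le C^2t\rho(t)(m-n)_+\,s$ over $s\in[0,1]$.
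\end{proof}

\begin{thm}[Guerra's Theorem]\label{guerra}
For all $x,\xt\in\ma$,
\begin{equation}\label{onesided}
f_x(0,0)-f_{\xt}(0,0)\le\frac{C^2}{2}\int_0^1(x-\xt)_+\,dg.
\end{equation}
Consequently:
\begin{enumerate}
\item $|\Pg(x)-\Pg(\xt)|\le\frac{C^2}{2}\int_0^1|x-\xt|\,dg$ on $\maone$, and $\Pg$ has a unique extension to $\mc$ that is continuous for this distance, or equivalently for the weak topology.
\item If $x,\xt\in\mc$ and $x\le\xt$ pointwise, then $\Pg(x)\le\Pg(\xt)$.
\end{enumerate}
\end{thm}
\begin{proof}
Given $\delta>0$, choose a partition $0=r_0<\dots<r_N=1$ that contains the atoms of $x$ and $\xt$ and has all $\Delta_j\le\delta$. Let
$$d_j=\sup_y\big[f_x(r_j,y)-f_{\xt}(r_j,y)\big],$$
so that $d_N=0$. The function $\varphi=f_{\xt}(r_{j+1},\cdot)$ is $C$-Lipschitz. By \eqref{basic} and Lemma \ref{step},
\begin{align*}
f_x(r_j,\cdot)&\le T^{x(r_j)}_{\Delta_j}\varphi+d_{j+1}\\
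&\le f_{\xt}(r_j,\cdot)+\frac{C^2}{2}\rho(\delta)\big(x(r_j)-\xt(r_j)\big)_+\Delta_j+d_{j+1}.
\end{align*}
Iterating from $j=N-1$ down to $0$ gives $d_0\le\frac{C^2}{2}\rho(\delta)\int_0^1(x-\xt)_+\,dg$. As $d_0$ does not depend on the partition, we may let $\delta\to0$, and \eqref{onesided} follows.

Claim (1) follows from \eqref{onesided}, Theorem \ref{identity} and the density of $\maone$. By continuity, $\Pg(x)-\Pg(\xt)\le\frac{C^2}{2}\int_0^1(x-\xt)_+\,dg$ holds on all of $\mc$, which gives (2).
\end{proof}

The constant is optimal. Indeed, $T^m_t$ adds $m\beta^2t/2$ to an affine function of slope $\beta$, so
\begin{equation}\label{linear}
\Pg(x)=\frac{\beta^2}{2}\int_0^1x\,dg\qquad\text{for }\psi(y)=\beta y.
\end{equation}
Lemma \ref{step} is known to hold with $1$ in place of $\rho(t)$, by Herbst's argument from the gaussian logarithmic Sobolev inequality \cite[Chapter 5]{L}. The subdivision makes that inequality unnecessary.

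\subsection{Measures with no atom at $1$}
Such a measure would call for a REM($1$), whose total mass is infinite. No separate computation is needed. By \eqref{onesided}, $x\mapsto f_x(0,0)$ is continuous on $\ma$, so the extension of $\Pg$ equals $f_x(0,0)$ on all of $\ma$.

\section{Quasi-Stationarity of the GREM}
Since the marks in Proposition \ref{mass} are arbitrary, the total mass determines the law of the whole shifted cascade. Give each vertex an independent uniform label $U_v\in[0,1]$ and set $u_\alpha=(U_{\alpha(1)},\dots,U_{\alpha(k)})$. For summable weights $w_\alpha>0$, the measure $\sum_\alpha w_\alpha\delta_{u_\alpha}$ records the pair $(w,Q)$ up to relabeling. Its masses are the weights, and a.s. two atoms share their first $l$ coordinates exactly when $\alpha(l)=\alpha'(l)$. Let $\mu=\sum_\alpha\xi_\alpha\delta_{u_\alpha}$.

\begin{thm}[Quasi-Stationarity]\label{qs}
Let $x\in\maone$.
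\begin{enumerate}
\item For $\varphi$ Lipschitz and $r\in[q_1,1]$, conditionally on $\kappa(q_1)$,
$$\sum_\alpha\xi_\alpha e^{\varphi(\kappa_\alpha(r))}\delta_{u_\alpha}\distrib\exp\big[(\T^x_{q_1,r}\varphi)(\kappa(q_1))\big]\,\mu.$$
For $\varphi=f_x(r,\cdot)$, the right side is $e^{f_x(q_1,\kappa(q_1))}\mu$ whatever $r$ is.
\item A family $(f_r)_{q_1\le r\le1}$ of Lipschitz functions solves \eqref{pde} on $[q_1,1]$, with $\psi=f_1$, if and only if for every starting point $(q,y)\in[q_1,1)\times\R$ the measure
$$\sum_\alpha\xi_\alpha e^{f_r(y+\kappa_\alpha(r)-\kappa_\alpha(q))}\delta_{u_\alpha},$$
built on the GREM($x\mathbf 1_{[q,1]}$), has the same law for all $r\in[q,1]$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $H\ge0$ be bounded and measurable on $[0,1]^k$. Apply Proposition \ref{mass} with the marks $(B_v,U_v)$ to $W=H(u_\alpha)e^{\varphi(\kappa_\alpha(r))}$ and to $H(u_\alpha)$ alone. As $\|\cdot\|_m$ is multiplicative on independent factors, $W_0$ is $H_0$ times the right side of \eqref{W0}. So the integrals of $H$ against the two measures in (1) have the same law. Taking $H$ to be a nonnegative combination of indicators identifies the Laplace transforms of their finite-dimensional distributions, and (1) follows.

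The first atom of $x\mathbf 1_{[q,1]}$ is $q$. By (1), the measure in (2) is distributed as $\exp[(\T^x_{q,r}f_r)(y)]\,\mu$, with $\mu$ built on the same GREM. The expected logarithm of the total mass determines the constant factor. The condition in (2) thus says that $\T^x_{q,r}f_r=f_q$ for all $q\le r$. This is equivalent to \eqref{solution}.
\end{proof}

This recovers \cite[Theorem 3]{A}, with the hypothesis of the converse in the form used in the proof given there: stationarity from every value of the field. Stationarity from the initial point alone is not enough. Take $k=1$, $q_1=0$, $g(q)=q$ and $f_r(y)=ry-x_1r^3/2$. Then $(\T^x_{0,r}f_r)(0)=0$, so the law in (1) with $\varphi=f_r$ does not depend on $r$, but $f$ does not solve \eqref{pde}.

\section{The $AS^2$ Principle on RPC's}
Let $\eta^i$ and $\kappa^i$, $1\le i\le M$, be independent gaussian fields on a GREM($x$) with covariance functions $q$ and $q^2/2$ respectively. The $AS^2$ functional \cite{ASS} is
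$$G_M(x)=\frac1M\E\left[\log\frac{\sum_\alpha\xi_\alpha\prod_i2\cosh(\beta\eta^i_\alpha(1)+h)}{\sum_\alpha\xi_\alpha\prod_ie^{\beta\kappa^i_\alpha(1)}}\right].$$
Apply Proposition \ref{mass} to the numerator and to the denominator. In both cases $W_0$ factorizes over $i$. The proof of Theorem \ref{identity} and equation \eqref{linear} then give, for every $M$,
$$G_M(x)=\log2+f_x(0,0)-\frac{\beta^2}{2}\int_0^1qx(q)\,dq,$$
with $f_x$ as in \eqref{parisi}. By Theorem \ref{guerra}, this functional extends continuously to the compact space $\mc$. Talagrand's theorem \eqref{parisi}, which is used only here, can therefore be written
$$P_{SK}(\beta,h)=\inf_{x\in\maone}G_1(x)=\min_{x\in\mc}G_1(x).$$

\appendix
\section{The $L^1$-Topology on $\mc$}\label{app}
The expression $d(x,\xt)=\int_0^1|x-\xt|\,dg$ is a metric, because distribution functions are right-continuous and $g$ is strictly increasing. Weak convergence implies convergence of the distribution functions outside a countable set, hence convergence for $d$ by dominated convergence. The identity is thus a continuous bijection from the weakly compact, metrizable space $\mc$ onto $(\mc,d)$, and so a homeomorphism.

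For $x\in\mc$ and $n\ge3$, put $x^{(n)}(q)=\frac1n+(1-\frac2n)\,x(\lfloor nq\rfloor/n)$ for $q<1$, and $x^{(n)}(1)=1$. Then $x^{(n)}\in\maone$, and $x^{(n)}\to x$ at every continuity point of $x$. Hence $\maone$ is dense.

\end{document}
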